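\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem*{prob}{Problem}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title{Supersaturation for five-cycles between the Tur\'an densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The minimum density of cliques at a given edge density was determined by Razborov, Nikiforov and Reiher. For the five-cycle, the minimum above edge density $1/2$ was known only at the Tur\'an densities $1-1/k$. We first determine it at every edge density $p\ge p_0$, where $p_0<1$ is an absolute constant, and we describe all minimizers. This shows that a construction of Bennett, Dudek, Lidick\'y and Pikhurko is optimal in this range. Between the Tur\'an densities, the minimizers are neither regular nor complete multipartite. Next, we solve the problem for regular graphs at every density: a $d$-regular graph on $n=k(n-d)+b$ vertices, where $0\le b<n-d$, has at least $d^5-(k-1)(n-d)^5-b^5$ closed walks of length five. Both results rest on a sharp bound for the fifth spectral moment of a doubly stochastic kernel.
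\end{abstract}

\section{Introduction}

How many copies of a graph $F$ are forced by a given number of edges? For cliques, this question goes back to Rademacher and Erd\H{o}s. Lov\'asz and Simonovits \cite{LS} answered it slightly above each Tur\'an density $1-1/k$. The asymptotic answer at all densities was found by Razborov \cite{Raz} for triangles, by Nikiforov \cite{Nik} for $K_4$, and by Reiher \cite{Rei} for all cliques.

Much less is known for other \emph{color-critical} graphs, that is, graphs whose chromatic number drops when a suitable edge is removed. Mubayi \cite{Mub} and Pikhurko and Yilma \cite{PY} counted their copies in $n$-vertex graphs that exceed the Tur\'an number by at most $\delta n$ and by $o(n^2)$ edges, respectively. Fang, Li, Lin and Ma \cite{FLLM} proved spectral counterparts, which were sharpened for cliques and odd cycles by Chen and Li \cite{CL}. All these results concern graphs close to a Tur\'an graph.

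To discuss general densities we use graphons; see \cite{Lov}. Write $t(F,W)$ for the homomorphism density of $F$ in a graphon $W$, and set
\[
g_5(p)=\min\{t(C_5,W):\ t(K_2,W)=p\}.
\]
Clearly $g_5(p)=0$ for $p\le 1/2$. The following theorem was proved by flag algebras.

\begin{thm}[Bennett--Dudek--Lidick\'y--Pikhurko \cite{BDLP}]\label{thm-BDLP}
Let $p=1-1/k$ for an integer $k\ge3$. Then $g_5(p)=p^5-p(1-p)^4$, and the balanced complete $k$-partite graphon is the only minimizer.
\end{thm}

Im, Kim and Yang \cite{IKY} recently proved that $t(C_m,W)\ge p^m-p(1-p)^{m-1}$ for all odd $m\ge 3$ and all edge densities $p\ge2/3$; a companion paper treats smaller $p$. Kim \cite{Kim} obtained a bound of this type for every graph of odd girth when $p$ is close to $1$. These bounds correspond to Goodman's bound for triangles, and are attained at the Tur\'an densities. For the other densities, Bennett, Dudek, Lidick\'y and Pikhurko \cite[Section 4]{BDLP} gave an upper bound, using the following construction.

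\begin{defn}
Let $1/2<p<1$, $q=1-p$ and $k=\lfloor 1/q\rfloor$. A graphon $W$ belongs to $\mathcal B_p$ if its vertex set has a partition into sets $X_1,\dots,X_{k-1}$ of a common measure $x$ and a set $Y$ of measure $y$ with the following properties. We have $W=1$ between different parts and $W=0$ inside each $X_i$. The restriction of $W$ to $Y$ has $C_5$-density zero and constant degree $z$, and
\begin{equation}\label{eq-feasible}
(k-1)x+y=1,\qquad (k-1)x^2+y(y-z)=q,\qquad x\ge0,\qquad 0\le z\le y/2 .
\end{equation}
\end{defn}

Every solution of \eqref{eq-feasible} is realized by placing a regular bipartite graphon on $Y$. The members of $\mathcal B_p$ have edge density $p$. By computing their eigenvalues, we see that their least $C_5$-density is
\[
f(p)=\min\left\{\tr\begin{pmatrix}(k-2)x&y\\(k-1)x&z\end{pmatrix}^{5}-(k-2)x^5-z^5:\ (x,y,z)\text{ satisfies \eqref{eq-feasible}}\right\}.
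\]

\begin{prob}[see \cite{BDLP}]
Determine $g_5(p)$ between the Tur\'an densities. Is $g_5(p)=f(p)$?
\end{prob}

To our knowledge, $g_5(p)$ was not known for any such $p$. We answer the question for all sufficiently high densities, and we solve its version for regular graphs at all densities.

\subsection{Main results}

\begin{thm}\label{thm-main}
There is an absolute constant $p_0<1$ such that $g_5(p)=f(p)$ for all $p\in[p_0,1)$. Moreover, for these $p$ every minimizer belongs to $\mathcal B_p$.
\end{thm}

Theorem \ref{thm-main} covers all but finitely many of the intervals between consecutive Tur\'an densities. With $\theta=1/q-k$, the proof gives
\[
g_5(p)=p^5-(k-1+\theta^5)q^5-(1+O(q))\frac{5\theta^2(1-\theta^4)^2}{4(1+\theta)}\,q^7 .
\]
It also shows that for $\theta>0$ no minimizer is regular or complete multipartite. For cliques, by contrast, there is a complete multipartite minimizer at every density.

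Our second result has no restriction on the order or the density. Let $\lambda_1(G),\dots,\lambda_n(G)$ be the adjacency eigenvalues of $G$, so that $\sum_i\lambda_i(G)^5$ counts the closed walks of length five.

\begin{thm}\label{thm-regular}
Let $G$ be a $d$-regular graph on $n$ vertices, and write $n=k(n-d)+b$ with integers $k$ and $0\le b<n-d$. Then
\[
\sum_{i=1}^n\lambda_i(G)^5\ge d^5-(k-1)(n-d)^5-b^5 .
\]
\end{thm}

If $n-d+b$ is even, equality holds for the join of $k-1$ independent sets of size $n-d$ and a $b$-regular bipartite graph on $n-d+b$ vertices. Hence the bound is asymptotically sharp at every density.

We do not obtain an explicit value of $p_0$. For graphs that are not regular, the problem remains open at the non-Tur\'an densities in $(1/2,p_0)$.

\subsection{Proof ingredients}

We pass to the complement and rescale the measure. A \emph{kernel} is a symmetric measurable function $P:V^2\to[0,1]$, where $V=[0,N]$ carries Lebesgue measure. It is \emph{stochastic} if $\int P(u,v)\,dv=1$ for every $u$. We always write
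\[
N=k+\theta,\qquad k=\lfloor N\rfloor,\qquad \omega=1-\theta .
\]
The first ingredient is the following inequality.

\begin{thm}\label{first-key}
Every stochastic kernel $P$ satisfies $\tr P^5\le k+\theta^5$.
\end{thm}

The analogue for $\tr P^3$ follows from Chase's proof \cite{Cha} of the Gan--Loh--Sudakov conjecture \cite{GLS}; see also \cite{CD}. Those proofs delete a neighborhood and apply induction. We instead choose vertices greedily, and cover the local five-cycle count by their truncated codegree functions. A qualitative covering by second neighborhoods appears in \cite{CHSSS}. The main point of our argument is to change the truncation continuously until $k$ vertices suffice. The vertex that is discarded at that moment provides the estimate that pays for the change.

The second ingredient describes near equality. The \emph{cross mass} of a partition of $V$ is the integral of $P$ over the ordered pairs that lie in different parts.

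\begin{thm}\label{second-key}
Consider a sequence of stochastic kernels with $\tr P^5\ge k+\theta^5-o(1)$ and $\theta\to\theta_*$, where $k$ need not be bounded. Then there are partitions with cross mass $o(1)$ of the following form.
\begin{enumerate}
\item[\rm (i)] If $0<\theta_*<1$, the parts are $X_1,\dots,X_{k-1},Y$, and $\sum_i\big||X_i|-1\big|=o(1)$.
\item[\rm (ii)] If $\theta_*\in\{0,1\}$, the parts are $X_1,\dots,X_{k+\theta_*}$, and $\sum_i\big||X_i|-1\big|=o(1)$.
\end{enumerate}
\end{thm}

At high density a minimizer is almost regular, so Theorem \ref{second-key} gives its approximate structure. We make the structure exact by means of optimality conditions for vertices and edges, in the manner of Razborov \cite{Raz}.

\medskip
Section \ref{sec-pre} contains notation and two lemmas. Theorems \ref{first-key} and \ref{second-key} are proved in Sections \ref{sec-first} and \ref{sec-second}, and the main results in Section \ref{sec-main}. Section \ref{sec-app} records two consequences for finite graphs.

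\section{Preliminaries}\label{sec-pre}

We identify a kernel with its integral operator on $L^2(V)$. Thus $P^j$ is an operator power, $\|P\|$ is the operator norm, and $\|\cdot\|_1,\|\cdot\|_2,\|\cdot\|_\infty$ are norms of functions. We write $P_v=P(v,\cdot)$, $J$ for the all-one kernel, $|A|$ for the measure of $A$, and $a_+=\max\{a,0\}$. Null sets are ignored. A graphon $W$, viewed as a kernel on $[0,N]$, satisfies $\tr W^5=N^5t(C_5,W)$.

If $P$ is stochastic, then $\|P\|=1$ and $0\le P^j\le1$ pointwise. Moreover, every $A\subseteq V$ satisfies
\begin{equation}\label{eq-cut}
\cut(A):=\ip{1_A}{1-P1_A}\ge|A|(1-|A|).
\end{equation}
If two kernels $P,P'$ have degrees $O(1)$, then $\tr P^5-\tr P'^5=O(\|P-P'\|_1)$ by telescoping.

\begin{lem}\label{lem-norm}
Every kernel $U$ satisfies $\|U\|\le1+\|U1-1\|_2$.
\end{lem}

\begin{proof}
Assume that $\lambda=\|U\|>1$, and let $\psi\ge0$ be a unit eigenfunction for $\lambda$. Then $\ip{\psi}{1}^2\ge\ip{\psi}{U\psi}>1$, while $(\lambda-1)\ip{\psi}{1}=\ip{\psi}{U1-1}\le\|U1-1\|_2$.
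\end{proof}

The Blakley--Roy inequality \cite{BR} says that a kernel $B$ of average degree $z$ on a set $Z$ satisfies $\ip{1}{B^j1}\ge|Z|z^j$ for all $j\ge1$. For $j=2$, equality forces $B$ to be regular.

\begin{lem}\label{lem-part}
Let $W$ minimize $\tr W^5$ among the kernels on $V$ with the same integral. Suppose that $W=1$ between $Z$ and $V\setminus Z$, that $W$ is not zero inside $V\setminus Z$, and that the restriction $B$ of $W$ to $Z$ has average degree $z\le|Z|/2$. Then $B$ is regular and $\tr B^5=0$.
\end{lem}

\begin{proof}
Classify the closed $5$-walks by the set of positions at which they lie in $Z$. This expresses $\tr W^5$ as $\tr B^5$ plus a polynomial in the numbers $\ip{1}{B^j1}$, whose coefficients are nonnegative and independent of $B$. The coefficient of $\ip{1}{B^21}$ is positive. Now compare $B$ with a $z$-regular bipartite kernel on $Z$.
\end{proof}

\section{Estimating the fifth spectral moment: Proof of Theorem \ref{first-key}}\label{sec-first}

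If $\theta=0$, then $\tr P^5\le N=k$. So let $0<\theta<1$. Averaging $P$ over a finite partition of $V$ keeps it stochastic. By approximation, we may therefore assume that $P$ is a step function.

\subsection{Levels}

Put $\pi(v)=P^5(v,v)$ and $\pi^*=\frac{1+\theta^5}{1+\theta}=\omega(1+\theta^2)+\theta^4$. For a \emph{level} $L\ge\theta^2$, define
\begin{gather*}
w(v)=\frac{\pi(v)-L^2}{1+L},\qquad \sigma=\frac{\pi^*-L^2}{1+L},\qquad s=1-\sigma,\\
\delta=L-\theta^2,\qquad \nu=\frac{\theta(L+\theta^2)}{1+L},\qquad \Gamma=k(1-L)-\int w .
\end{gather*}
Then $w\le1-L$ and $\nu<\theta$. Direct calculation gives
\begin{equation}\label{eq-goal}
k+\theta^5-\tr P^5=(1+L)(\Gamma-\nu\delta)
\end{equation}
and
\begin{equation}\label{eq-par}
\Delta:=\omega-\sigma=s-\theta=\frac{1+\nu}{1+\theta}\,\delta,\qquad
1-L=(1+\theta)\sigma+\nu\delta,\qquad s-L=\frac{1-\pi^*}{1+L}>0 .
\end{equation}
It suffices to find one level at which $\Gamma\ge\nu\delta$. Let $L_{\max}$ be the least level with $L\ge\sigma$. We use only levels in $[\theta^2,L_{\max}]$, so $\delta>0$ implies $L\le\sigma$.

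\begin{lem}\label{lem-num}
If $\sigma\le1/2$, then $L\ge1/4$. If $\delta>0$, then $\theta<0.62$, $\sigma\ge3/8$, $\nu\le0.9\,\omega$, and
\begin{equation}\label{eq-num}
\min\{\sigma,\tfrac12\}\big(L-\theta\min\{s,\sigma\}\big)>\theta(L+\theta^2)\delta=(1+L)\nu\delta .
\end{equation}
\end{lem}

\begin{proof}
We have $\delta/(1+\theta)\le\Delta\le\delta$. If $\sigma\le1/2$, then $L\ge\theta^2+\Delta\ge\theta^2-\theta+\frac12\ge\frac14$.

Let $\delta>0$. Then $\Delta<\delta$ and $\theta^2<L\le\sigma<\omega$. Hence $\theta<0.62$ and $\nu\le2\theta\omega/(1+\omega)\le0.9\,\omega$. Also $\sigma\ge\omega+\theta^2-L\ge\frac34-\sigma$. We check \eqref{eq-num} in three ranges.

If $\sigma\ge1/2$, then $\Delta\le\frac12-\theta$, so $\theta\le\frac12$ and $L+\theta^2\le2\theta^2+(1+\theta)(\frac12-\theta)\le\frac12$. Moreover, $L-\theta s=\delta-\theta\Delta>\omega\delta\ge\theta\delta$. This gives \eqref{eq-num}.

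If $\sigma<1/2$ and $\theta\le1/2$, we need $\sigma L-\theta(\sigma^2+L^2)+\theta^5>0$. This expression is nondecreasing in $L\in[\frac14,\sigma]$, so we may put $L=\frac14$. It is then concave in $\sigma$ and positive at $\sigma=\frac14$. At $\sigma=\frac12$ it equals $\frac18-\frac{5}{16}\theta+\theta^5$, which decreases to $0$ on $[0,\frac12]$.

If $\theta>1/2$, then $L-\theta\sigma\ge\delta+\theta\Delta\ge\frac43\delta$, so the left side of \eqref{eq-num} is at least $\delta/2$. On the other hand, $\theta(L+\theta^2)\le\theta(1-\theta+\theta^2)<\frac12$.
\end{proof}

\subsection{The greedy lists}

We first represent the rows of $P$ by sets. Let $\Omega=V\times[0,1]^I$, where $I$ is the set of steps of $P$. If $v$ lies in step $i$, put $F(v)=\{(z,t)\in\Omega:t_i\le P(v,z)\}$, so that $|F(v)|=1$. Let $\mu_u$ be the probability measure on $\Omega$ with density $P(u,z)$. Then
\[
\mu_u(A)\le|A|,\qquad \int\mu_u(A)\,du=|A|,\qquad \mu_u(F(v))=P^2(v,u).
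\]
If $A$ is a union of sets $F(v)$ belonging to steps other than that of $u$, then $\mu_u(A)=|F(u)\cap A|$.

Choose one vertex from each step on which $\pi>\pi^*$. Scan these vertices in a fixed order in which $\pi$ is nonincreasing; this order does not depend on $L$. Accept $v$ if $w(v)>\mu_v(A)$, where $A$ is the union of the sets $F(v')$ over the vertices $v'$ accepted so far. The accepted vertices form the \emph{strict list}. The rule $w(v)\ge\mu_v(A)$ produces the \emph{weak list}.

Let $v_1,\dots,v_\ell$ be an initial segment of either list. Write
\begin{gather*}
w_i=w(v_i),\quad F_i=F(v_i),\quad O_i=F_i\cap\bigcup_{j<i}F_j,\quad A_i=F_i\setminus O_i,\quad b_i=|O_i|,\quad b=\sum_i b_i,\\
c_i(u)=\mu_u(F_i),\qquad C_i(u)=\mu_u(F_1\cup\dots\cup F_i),\qquad \xi_i=\min\{c_i,w_i\},
\end{gather*}
and $C_0=0$. The selection rule gives
\begin{equation}\label{eq-greedy}
w_i\ge\max\{\sigma,b_i\},\qquad w(u)\le\max\{w_i,C_{i-1}(u)\}\quad\text{for all }u\in V.
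\end{equation}
Indeed, if $w(u)>w_i$, then the step of $u$ was scanned before $v_i$. If it was rejected, then $w(u)\le C_{i-1}(u)$. If it was accepted, then $C_{i-1}(u)\ge P^2(u,u)\ge\pi(u)\ge w(u)$. For a complete list, the second inequality also holds for $i=\ell+1$, where $w_{\ell+1}:=\sigma$.

Let $\bar w_j=\max_{i\le j}\min\{w_i,C_i\}$, with $\bar w_0=0$. Then
\begin{equation}\label{eq-cover}
w\le\max\{w_{j+1},\bar w_j\},\qquad \bar w_j(u)\le\sum_{i\le j}\big(\xi_i(u)-\mu_u(O_i)\big).
\end{equation}
For the first inequality, apply \eqref{eq-greedy} to the first $i$ with $w_i<w(u)$. In the second, all terms are nonnegative. Fix $i\le j$. If $c_l(u)\le w_l$ for all $l\le i$, the first $i$ terms sum to $C_i(u)$. Otherwise, take the first $l$ with $c_l(u)>w_l$. The first $l$ terms then sum to $C_{l-1}(u)+w_l-\mu_u(O_l)\ge w_l\ge w_i$.

\begin{lem}\label{lem-center}
Suppose that $w(v)>0$. Put $c=P^2(v,\cdot)$, $\xi=\min\{c,w(v)\}$ and $\Psi=\int(c-\xi)$. Then
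\[
0\le\int\xi\,(w(v)-\xi)\le\ip{\xi}{w(v)-P\xi}\le(1+L)(\Psi-L).
\]
\end{lem}

\begin{proof}
Write $a=w(v)$ and $D=\ip{\xi}{a-P\xi}$. The first two inequalities hold because $0\le\xi\le a$ and $\|P\|=1$. Since $\int\xi=1-\Psi$, $P\xi\le a$ and $P\le1$, expanding $c=\xi+(c-\xi)$ gives
\[
a(1+L)+L^2=\ip{c}{Pc}\le a(1-\Psi)-D+2a\Psi+\Psi^2 .
\]
Thus $D\le(\Psi-L)(a+\Psi+L)$, and in particular $\Psi\ge L$. Finally, $c-\xi\le(1-a)c$ gives $a+\Psi\le1$.
\end{proof}

Define
\[
\Psi_i=\int(c_i-w_i)_+,\qquad \cE=\sum_i(\Psi_i-L),\qquad g=\sum_i\xi_i(w_i-\xi_i),\qquad \cS=\int\Big(\sum_i\xi_i-\bar w_\ell\Big).
\]
By Lemma \ref{lem-center} and \eqref{eq-cover},
\begin{equation}\label{eq-account}
0\le\int g\le(1+L)\cE,\qquad \cS\ge b,\qquad \int\bar w_\ell=\ell(1-L)-\cE-\cS .
\end{equation}

The next lemma applies to long lists. Call an index $i$ \emph{low} if $w_i\le s$, and \emph{high} otherwise.

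\begin{lem}\label{lem-long}
If $\ell=k+1$ and $\sum_{i\ \mathrm{low}}b_i\ge\sigma$, then $\Gamma\ge\omega\delta+\frac{s-L}{1+s}\,\cE$.
\end{lem}

\begin{proof}
We construct a function $\alpha$ on $\Omega$ with $\int\alpha=k\sigma$ such that, for all $u\in V$,
\begin{equation}\label{eq-cert}
\Phi(u):=w(u)+\sum_{i=1}^{k+1}(c_i(u)-w_i)_+\le s+\mu_u(\alpha)+\frac{g(u)}{1+s},
\end{equation}
where $\mu_u(\alpha)=\int\alpha\,d\mu_u$. Integrating \eqref{eq-cert} and using $sN+k\sigma=k+\theta s$, we get $\Gamma\ge L-\theta s+\frac{s-L}{1+s}\cE$. This suffices, as $L-\theta s=\delta-\theta\Delta\ge\omega\delta$.

For low $i$, choose $S_i\subseteq O_i$ of measure $\min\{b_i,\sigma\}$. For high $i$, let $S_i=\varnothing$. Let $t$ be the first index with $\sum_{i\le t}|S_i|\ge\sigma$. Put $D_i=S_i$ for $i<t$ and $D_i=\varnothing$ for $i>t$, and choose $D_t\subseteq S_t$ so that $\sum_i|D_i|=\sigma$. Let $D=\bigcup_i D_i$ and $H_i=S_i\cup(D\cap A_i)$. We have $H_i\subseteq D$ for $i<t$ and $H_i=S_i$ for $i\ge t$, so $|H_i|\le\sigma$. Define
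\[
\alpha_i=1_{H_i}+\Big(1-\frac{s}{1-|H_i|}\Big)1_{F_i\setminus H_i},\qquad \alpha=\sum_i(\alpha_i-1_{D_i}).
\]
Then $1_{D_i}\le\alpha_i\le1_{F_i}$, $\int\alpha_i=\sigma$ and $\int\alpha=k\sigma$. In particular,
\begin{equation}\label{eq-ci}
c_i(u)\le s+\mu_u(\alpha_i).
\end{equation}
Clearly $\alpha\ge\sum_{i\ \mathrm{high}}\alpha_i$. Also $\alpha\ge\alpha_l$ for every $l$. This is immediate outside $D$, and on $D\cap A_i$ the $i$th summand of $\alpha$ equals $1$. Finally, at most one high index has $|H_i|>\sigma/2$; we call it \emph{exceptional}. Every other high index has $\alpha_i\ge\frac{\sigma}{1+s}1_{F_i}$.

Fix $u$ and suppress it from the notation. Call $i$ \emph{active} if $c_i>w_i$, and put $\Phi_j=w+\sum_{i\le j}(c_i-w_i)_+$. By \eqref{eq-greedy} and induction over the active indices, each active $l$ satisfies $\Phi_{l-1}\le\max\{w_l,C_{l-1}\}$, and hence
\[
\Phi_l\le\max\{c_l,\ C_l+\mu(O_l)-w_l\}\le C_l .
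\]
Suppose that the last active index $l$ is low. As $w_l\ge\max\{\sigma,b_l\}$, we have
\[
C_l+\mu(O_l)-w_l\le1+\mu(S_l)+(b_l-\sigma)_+-w_l\le s+\mu(\alpha_l).
\]
Together with \eqref{eq-ci}, this gives \eqref{eq-cert}.

Since the high indices precede the low ones, we may now assume that all active indices are high. By \eqref{eq-ci}, we have $(c_i-w_i)_+\le\mu(\alpha_i)$ for high $i$. So \eqref{eq-cert} holds if $w\le s$. Let $w>s$, and let $j$ be the number of indices with $w_i\ge w$. These indices are high, so $j\le k$, and \eqref{eq-greedy} gives $w\le C_j\le\sum_{i\le j}c_i$. If $c_i\ge w$ for some $i\le j$, then $w+(c_i-w_i)_+\le c_i\le s+\mu(\alpha_i)$, and we are done. Otherwise it suffices to prove
\begin{equation}\label{eq-last}
\sum_{i\le j}\Big(\mu(\alpha_i)+\frac{c_i(w-c_i)}{1+s}\Big)\ge w-s .
\end{equation}

Let $\chi(c)=c(\sigma+w-c)/(1+s)$, which is concave and vanishes at $0$. A low index exists, so $\sigma\le\frac12\le s$. Lemma \ref{lem-num} gives $w\le1-L\le\frac34\le\frac{1+s}2$, and therefore $\chi(w)\ge w-s$. Let $a=c_i$ if some $i\le j$ is exceptional, and let $a=0$ otherwise. Each nonexceptional term of \eqref{eq-last} is at least $\chi(c_i)$. The corresponding $c_i$ lie in $[0,w]$ and sum to at least $w-a$. By concavity, these terms sum to at least $\min\{\chi(w-a),\chi(w)\}$. By \eqref{eq-ci}, it remains to check that
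\[
\chi(w-a)+(a-s)_++\frac{a(w-a)}{1+s}=\frac{(w-a)(1-s+2a)}{1+s}+(a-s)_+\ge w-s .
\]
This is clear for $s\le a\le w$. For $0\le a\le s$ the expression is concave, and its values at the endpoints are $\chi(w)$ and $w-s$.
\end{proof}

\subsection{Choosing the level}\label{sec-cases}

\begin{proof}[{\bf Proof of Theorem \ref{first-key}}]
For each scanned vertex, $w(v)$ is continuous and strictly decreasing in $L$. Hence the strict list is unchanged by a small increase of $L$, and the strict list slightly below $L$ equals the weak list at $L$.

If the strict list at $L_{\max}$ has more than $k$ members, take $L=L_{\max}$. Otherwise, let $L$ be the least level at which the strict list has at most $k$ members. In the latter situation, if $\delta>0$, then the weak list has more than $k$ members. Let $v^*$ be the first vertex on which the two lists disagree. It follows a common initial segment $v_1,\dots,v_j$ with $j\le k$, and
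\begin{equation}\label{eq-marginal}
w^*:=w(v^*)=|F(v^*)\cap(F_1\cup\dots\cup F_j)|>\sigma .
\end{equation}

In Cases 1--3, $v_1,\dots,v_\ell$ is the complete strict list and $\ell\le k$. Put $Z=\Omega\setminus\bigcup_iF_i$, so that $|Z|=N-\ell+b$. Since $\bar w_\ell\ge\min\{\sigma,C_\ell\}$, we get from \eqref{eq-cover} that $w(u)\le\bar w_\ell(u)+(\mu_u(Z)-s)_+$. The function $u\mapsto\mu_u(Z)$ has integral $|Z|$ and takes values in $[0,\min\{1,|Z|\}]$. By convexity and \eqref{eq-account},
\begin{equation}\label{eq-short}
\Gamma\ge(k-\ell)(1-L)+\cE+\cS-\min\{\sigma|Z|,\ (|Z|-s)_+\}.
\end{equation}

\noindent\textbf{Case 1: $\ell\le k-1$.} By \eqref{eq-short}, \eqref{eq-par} and $\cS\ge b$,
\[
\Gamma\ge\nu\delta+(k-1-\ell)(s-L)+\cE+sb .
\]

\noindent\textbf{Case 2: $\ell=k$ and $|Z|\ge s$.} Here \eqref{eq-short} gives $\Gamma\ge\Delta+\cE\ge(\nu+\omega)\delta+\cE$.

\smallskip
If $\ell=k$ and $|Z|<s$, then $s>\theta$. Thus $\delta>0$ and $v^*$ is defined.

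\smallskip
\noindent\textbf{Case 3: $\ell=k$, $|Z|<s$ and $w^*>s$.} Now $\Gamma\ge\cE+\cS$ and $\bar w_k\ge\sigma$. Put $\tau=1-w^*$, so that $\tau\le\min\{s,\sigma\}\le\frac12$. By \eqref{eq-marginal}, we have $|F(v^*)\cap A_i|\le w^*$ for $i\le j$, and $|F(v^*)\cap A_i|\le\tau\le w^*$ for $i>j$. We can therefore choose $A_i'\subseteq A_i\setminus F(v^*)$ with $\tau-b_i\le|A_i'|\le\tau$. Let $a_i(u)=\mu_u(A_i')$. Then $a_i\le\min\{c_i,\tau\}\le\xi_i$ and $P^2(v^*,\cdot)\le1-\max_ia_i$. Hence
\begin{equation}\label{eq-test}
\big(P^2(v^*,\cdot)-w^*\big)_+\le\tau-\max_i a_i\le\tau-\sum_ia_i+\sum_i\xi_i-\max_i\xi_i .
\end{equation}
We claim that $\bar w_k-\max_i\xi_i\le g/\sigma$. Suppose that the left side is positive at some point, and write $\bar w_k=\min\{w_l,C_l\}$ there. Then $\xi_i=c_i$ for all $i\le l$, so $g\ge C_l(\bar w_k-\max_i\xi_i)$. As $C_l\ge\bar w_k\ge\sigma$, the claim follows.

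Integrate \eqref{eq-test} and apply Lemma \ref{lem-center} to $v^*$. This gives
\[
L\le\theta\tau+b+\cS+\frac{(1+L)\cE}{\sigma}\le\theta\min\{s,\sigma\}+\frac{(1+L)\Gamma}{\min\{\sigma,1/2\}} .
\]
So $(1+L)\Gamma$ is at least the left side of \eqref{eq-num}, and $\Gamma>\nu\delta$.

\smallskip
\noindent\textbf{Case 4: none of the above.} Suppose first that the strict list has more than $k$ members, and take its first $k+1$. Then $L=L_{\max}\ge\sigma$, so $w_i\le1-L\le s$ and all indices are low. Also $b\ge k+1-N=\omega\ge\sigma$. In the remaining situation $w^*\le s$, and we take the first $k+1$ members of the weak list. They include $v^*$, whose index $i$ is low and has $b_i=w^*>\sigma$. In both situations Lemma \ref{lem-long} gives $\Gamma\ge\omega\delta+\frac{s-L}{1+s}\cE$. Moreover, $\nu\delta\le0.9\,\omega\delta$ by Lemma \ref{lem-num}.

\smallskip
In every case $\Gamma\ge\nu\delta$, and the theorem follows from \eqref{eq-goal}.
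\end{proof}

\section{Structure of nearly extremal kernels: Proof of Theorem \ref{second-key}}\label{sec-second}

All estimates in this section are uniform in the indices of the parts.

\begin{proof}[{\bf Proof of Theorem \ref{second-key} (i)}]
We may assume that each $P$ is a step function. Take the level and the vertices $v_1,\dots,v_\ell$ from Section \ref{sec-cases}. It suffices to treat a subsequence on which the same case always occurs. By \eqref{eq-goal}, we have $\Gamma-\nu\delta=o(1)$. The numbers $\sigma$ and $s-L$ are bounded away from $0$. In Case 1 it follows that $\cE=o(1)$ and $b=o(1)$. In Cases 2--4 it follows that $\delta=o(1)$ and $\cE=o(1)$; in Case 3 we use continuity and the strictness of \eqref{eq-num}.

Let $T_i=\{u:\xi_i(u)\ge w_i/2\}$. Lemma \ref{lem-center} gives
\begin{equation}\label{eq-T}
\sum_i\|\xi_i-w_i1_{T_i}\|_1=o(1),\qquad\sum_i\cut(T_i)=o(1),\qquad |T_i|=\frac{1-L}{w_i}+o(1).
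\end{equation}
Thus $|T_i|\ge1-o(1)$. Also $(1-L)/w_i\le1+\theta+\nu\delta/\sigma$, which is bounded away from $2$ by Lemma \ref{lem-num} and $\delta\le\sigma$. By \eqref{eq-cut}, a set with cut $o(1)$ has measure either $o(1)$ or at least $1-o(1)$. Apply this to $T_i\cap T_j$ and $T_i\setminus T_j$. We see that any two of the sets $T_i$ are either equal or disjoint, up to measure $o(1)$.

Let $m\le\ell$ be maximal such that $T_1,\dots,T_m$ are nearly disjoint. Put $V_i=T_i\setminus\bigcup_{j<i}T_j$ for $1\le i\le m$, and $V_0=V\setminus\bigcup_{i\le m}T_i$. This partition has cross mass $o(1)$. Remove $T_1,\dots,T_{i-1}$ from $T_i$ one at a time. The cut stays $o(1)$ and each step changes the measure by $o(1)$, so $|V_i|\ge1-o(1)$. Then \eqref{eq-cut} yields $\sum_{i=1}^m(1-|V_i|)_+=o(1)$. Hence $m\le k$ and $|V_0|\le N-m+o(1)$.

We claim that $w_{m+1}=\sigma+o(1)$. If $m=\ell$, the list is complete and this is our convention. Otherwise $j=m+1$ satisfies $|T_j\triangle T_i|=o(1)$ for some $i<j$. The function $c_i=PP_{v_i}$ has integral $o(1)$ outside $T_i$. As $\cut(T_i)=o(1)$, the same is true of $P_{v_i}$, and likewise of $P_{v_j}$. Thus
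\[
w_j\ge b_j\ge\ip{P_{v_i}}{P_{v_j}}\ge2-|T_j|-o(1)=2-\frac{1-L}{w_j}-o(1).
\]
In particular $b$ is bounded away from $0$, so we are not in Case 1, and $L=\theta^2+o(1)$. The display now gives $(1-w_j)^2\ge\theta^2-o(1)$. Hence $w_j\le\omega+o(1)=\sigma+o(1)$, as claimed.

By \eqref{eq-par}, \eqref{eq-cover} and \eqref{eq-T},
\[
(k-1)(1-L)+(1+\theta)\sigma-o(1)=\int w\le m(1-L)+w_{m+1}|V_0|+o(1).
\]
Since $1-L-\sigma=s-L$ is bounded away from $0$, we get $m\ge k-1$. If $m=k-1$, then $|V_0|\ge1+\theta-o(1)$, and we take $V_k=V_0$. If $m=k$, then $|V_0|\le\theta+o(1)$, so $|V_0|=o(1)$, and we add $V_0$ to $V_k$.

We now have $k$ parts with cross mass $o(1)$ and measures $1+\theta_i$, where $\sum_i\theta_i=\theta$ and $\sum_i(-\theta_i)_+=o(1)$. Let $P_{(i)}$ be the restriction of $P$ to $V_i$. Its walk counts are $\ip{1}{P_{(i)}^j1}=|V_i|+O(\cut(V_i))$ for $j\le4$. Expanding $\tr(J-P_{(i)})^5\ge0$ on $V_i$, we obtain $\tr P_{(i)}^5\le1+\theta_i^5+O(\cut(V_i))$. Summation gives $\sum_i\theta_i^5\ge\theta^5-o(1)$. So some $\theta_i$ equals $\theta-o(1)$, and we take the corresponding part as $Y$.
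\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{second-key} (ii)}]
Here $N-\tr P^5=o(1)$. We have $\tr P^2\le N$, and $1-\lambda\le\frac43(1-\lambda^3)$ on $[-1,1]$. Hence, with $c=P^2$,
\[
\iint P(1-c)=\iint(1-P)c=N-\tr P^3=o(1).
\]
Note that $c(u,v)+c(v,u')\le1+c(u,u')$. Call $u$ \emph{good} if $\int P(u,v)(1-c(u,v))\,dv\le10^{-3}$. The other vertices have measure $o(1)$.

For good $u$, the set $\{v:c(u,v)<0.9\}$ has $P_u$-mass at most $0.01$. So if $u,u'$ are good and $c(u,u')>0.02$, then some $v$ has $c(u,v),c(u',v)\ge0.9$, and therefore $c(u,u')\ge0.8$. It follows that $c(u,u')\ge0.8$ is an equivalence relation on the good vertices. Its classes $X_i$ have measures between $0.99-o(1)$ and $5/4$. Add the remaining vertices to one class. By the display, both the cross mass and the integral of $1-P$ inside the classes are $o(1)$. Counting degrees gives $\sum_i|X_i|\cdot\big||X_i|-1\big|=o(1)$. This also determines the number of classes.
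\end{proof}

\section{Proofs of main results}\label{sec-main}

We view a graphon $W$ of edge density $p$ as a kernel on $[0,N]$, where $N=1/(1-p)$. Put
\[
U=J-W,\qquad r=U1-1,\qquad \Lambda=N-1,\qquad Q(t)=N^2-3N+3-(N-2)t+t^2 .
\]
Then $\int r=0$. With $m_j=\ip{1}{U^j1}$, we have $m_1=N$ and
\[
\tr W^5=N^5-5N^4+5N^3+5(N^2-N)m_2-5Nm_3+5m_4-\tr U^5 .
\]
Substituting $U1=1+r$, we obtain
\begin{equation}\label{eq-h}
\tr W^5=\Lambda^5+1-h(U),\qquad\text{where }h(U)=\tr U^5-5\ip{r}{Q(U)r}.
\end{equation}

\subsection{Proof of Theorem \ref{thm-regular}}

Let $W$ be the graphon of $G$. Then $N=n/(n-d)$, $\theta=b/(n-d)$ and $r=0$. By \eqref{eq-h} and Theorem \ref{first-key}, we have $\tr W^5\ge\Lambda^5-(k-1)-\theta^5$. Multiplying by $(n-d)^5$ completes the proof. \qed

\subsection{Proof of Theorem \ref{thm-main}}

Assume that $k$ is large. First observe that
\begin{equation}\label{eq-L2}
h(U)\ge k+\theta^5\quad\Longrightarrow\quad\gamma:=\|r\|_2=O(1/N).
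\end{equation}
Indeed, $5Q\ge3N^2$ on $\mathbb R$ and $\tr U^5\le N\|U\|^3$. So Lemma \ref{lem-norm} gives $3N^2\gamma^2\le1+3N\|U\|^2\gamma$. As $\|U\|^2\le N$, we get $\gamma\le2$. Then $\|U\|\le3$, and \eqref{eq-L2} follows.

Let $h_*(N)=\Lambda^5+1-N^5f(p)$ be the maximum of $h(J-W)$ over $W\in\mathcal B_p$.

\begin{lem}\label{lem-family}
The function $h_*$ is continuous on $[k,k+1]$ and differentiable on $(k,k+1)$, with
\[
h_*=k+\theta^5+\big(1+O(1/N)\big)\frac{5\theta^2(1-\theta^4)^2}{4(1+\theta)N^2},\qquad h_*'=5\theta^4+O(\omega/N^2).
\]
\end{lem}

\begin{proof}
In the present scaling, write $|X_i|=x=1+u/(k-1)$ and $|Y|=y=1+\theta-u$. Since $\int r=0$, the $U$-degree on $Y$ is $1-t$, where $t=ux/y$. The $W$-degree inside $Y$ is $z=\theta-u+t$. Thus
\[
h=(k-1)x^5+(1-t)^5+z^5-\frac{5u^2xQ(x)}{k-1}-5yt^2Q(1-t).
\]
The choice $u=0$ is feasible and gives $h=k+\theta^5$. Every feasible choice has $y^2/2\le N$, and hence $x\ge1/2$. So \eqref{eq-L2} shows that every optimal choice has $u=O(N^{-1/2})$. For $\theta\in[0,1]$ and small $|u|$,
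\[
h=k+\theta^5+\frac{5\theta(1-\theta^4)}{1+\theta}\,u-u^2H(\theta,u),\qquad H=\frac{5N^2}{1+\theta}+O(N+N^2|u|),
\]
where $H$ is smooth and its first and second derivatives are $O(N^2)$. Hence $h$ is strictly concave in $u$ in a fixed neighborhood of $0$. Its maximizer there depends smoothly on $\theta$ and has order $\theta\omega/N^2$. For $0<\theta<1$ this maximizer satisfies $u>0$ and $0<z<y/2$, so it is feasible. Both estimates follow by substitution, the second one in $\partial h/\partial\theta$.
\end{proof}

By compactness of the space of graphons, the functional
\begin{equation}\label{eq-functional}
t(C_5,W)-f(t(K_2,W))
\end{equation}
attains a minimum over the graphons with $k\le N\le k+1$. This minimum is at most $0$. We will show that, for large $k$, \emph{every minimizer of \eqref{eq-functional} with $k<N<k+1$ belongs to $\mathcal B_p$}. Together with Theorem \ref{thm-BDLP}, this shows that the minimum is $0$, and both assertions of Theorem \ref{thm-main} follow.

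Suppose that this statement fails along a sequence of minimizers with $k\to\infty$. We may assume that $\theta\to\theta_*$. Since $h(U)\ge h_*\ge k+\theta^5$, we have $\gamma=O(1/N)$. Put
\[
K=U^4,\qquad \rho=\|r\|_\infty,\qquad \varepsilon=N\rho,\qquad \phi_0=\frac{h_*}N-\frac{h_*'}5,\qquad \phi=\phi_0+2Q(U)r .
\]
Note that $\phi_0=O(1)$. Write $\osc\phi=\sup\phi-\inf\phi$.

\begin{claim}\label{cl-opt}
We have $\|\phi\|_\infty=O(1)$ and $\varepsilon=O(N^{-1}\osc\phi)$. Moreover, for $x,y\in V$,
\begin{align}
U(x,y)>0\ &\Longrightarrow\ 2K(x,y)\ge\phi(x)+\phi(y)-O(\varepsilon),\label{eq-E1}\\
U(x,y)<1\ &\Longrightarrow\ 2K(x,y)\le\phi(x)+\phi(y)+O(\varepsilon),\label{eq-E2}\\
|\phi(x)-\phi(y)|&\le2\|K_x-K_y\|_\infty+O(\varepsilon),\label{eq-M}\\
U^5(x,x)&=\theta^4+(U\phi)(x)+O(\varepsilon+\omega/N).\label{eq-V}
\end{align}
\end{claim}

\begin{proof}[Proof of claim]
Let $\kappa=N^3f'(p)/5=(\Lambda^4-1)/N+\phi_0$. Varying the values of $W$ in \eqref{eq-functional} shows that $W^4\le\kappa$ where $W>0$, and that $W^4\ge\kappa$ where $W<1$. Varying the measure on $V$, with its total fixed, shows that $W^5(x,x)-2\kappa(W1)(x)$ is constant. Equivalently,
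\begin{equation}\label{eq-vertex}
W^5(x,x)+2\kappa r(x)=N^{-1}\tr W^5 .
\end{equation}

Write $U^i1=1+r_i$, so that $r_0=0$ and $r_{i+1}=r+Ur_i$. Sorting the terms of $(J-U)^n$ by their first and last factor $J$, we get
\begin{equation}\label{eq-expand}
W^n(x,y)=(-U)^n(x,y)+\sum_{i+j\le n-1}(-1)^{i+j}\beta_{n-1-i-j}\,(1+r_i(x))(1+r_j(y)),
\end{equation}
where $\beta_0=1$ and $\beta_l=\ip{1}{W^{l-1}1}$ for $l\ge1$. Explicitly, $\beta_1=N$, $\beta_2=N\Lambda$, $\beta_3=N\Lambda^2+\gamma^2$ and $\beta_4=N\Lambda^3+O(N\gamma^2)$. By the Cauchy--Schwarz inequality, $r_i(x)=r(x)+O(\gamma\sqrt{1+r(x)})$ for $1\le i\le4$. Taking $n=5$ and $y=x$, we find that
\[
W^5(x,x)+U^5(x,x)=\frac{\Lambda^5+1}N-\frac{2(\Lambda^4-1)}N\,r+2UQ(U)r+N\Lambda r^2+O\big(N(r^2+\gamma^2)\big),
\]
where the functions on the right are evaluated at $x$. So \eqref{eq-vertex} becomes
\begin{equation}\label{eq-V0}
U^5(x,x)=\frac{h(U)}N+2UQ(U)r+2\phi_0r+N\Lambda r^2+O\big(N(r^2+\gamma^2)\big).
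\end{equation}
Here $U^5(x,x)=O(1+r)$ and $UQ(U)r=O(N\sqrt{1+r})$. Hence $N\Lambda r^2=O(N(1+r^2))$, and $\rho=o(1)$.

It follows that $\phi=\phi_0+2Q(0)r+O(\varepsilon)$. Taking $n=4$ in \eqref{eq-expand} gives
\[
W^4(x,y)-\kappa=K(x,y)-\tfrac12(\phi(x)+\phi(y))+O(N\rho^2),
\]
which proves \eqref{eq-E1} and \eqref{eq-E2}. If $r(x)\le r(y)$, then $\phi(x)-\phi(y)\le O(\varepsilon)$. If $r(x)>r(y)$, then $U(x,z)>U(y,z)$ for a set of $z$ of positive measure, and we apply \eqref{eq-E1} to $(x,z)$ and \eqref{eq-E2} to $(y,z)$. This proves \eqref{eq-M}.

As $\int r=0$, we have $2Q(0)\rho\le\osc\phi+O(\varepsilon)$, so $\varepsilon=O(N^{-1}\osc\phi)$. By \eqref{eq-M}, $\osc\phi=O(1+\varepsilon)$. Therefore $\rho=O(N^{-2})$ and $\|\phi\|_\infty=O(1)$. Finally, $0\le h(U)-h_*\le N(1+\rho)^3-k-\theta^5=O(\varepsilon+\omega)$ and $N\gamma^2\le\varepsilon^2$. So \eqref{eq-V0} and Lemma \ref{lem-family} give \eqref{eq-V}.
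\end{proof}

The kernel
\[
P(x,y)=\frac1{1+2\rho}\Big(U(x,y)+\frac{2\rho-r(x)-r(y)}N\Big)
\]
is stochastic, and $\|P-U\|_1=O(\varepsilon)=o(1)$. Since $\tr U^5\ge h(U)\ge k+\theta^5$, Theorem \ref{second-key} applies to $P$. Take the resulting partition, and put $Y=\varnothing$ if $\theta_*\in\{0,1\}$. The \emph{cross-degree} $\alpha(x)$ of $x$ is the integral of $U_x$ outside the part containing $x$. Let $K_0=\omega(1+\theta^2)$.

\begin{claim}\label{cl-typical}
After moving a set of measure $o(1)$ between the parts, we have $\|\alpha\|_\infty=o(1)$. Moreover, $\phi=1-\theta^4+o(1)$ on all $X_i$ and $\phi\ge K_0-o(1)$ on $Y$, uniformly.
\end{claim}

\begin{proof}[Proof of claim]
Let $U_Y$ be the restriction of $U$ to $Y$. For $x\in V$, let $a_i(x)=\int_{X_i}U_x$, and let $f_x$ be the restriction of $U_x$ to $Y$. The kernel $U$ differs by $o(1)$ in $L^1$, and hence in operator norm, from the direct sum of $U_Y$ and the all-one kernels on the $X_i$. Thus, uniformly for $x,y\in V$ and $n\in\{4,5\}$,
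\begin{equation}\label{eq-model}
U^n(x,y)=\sum_ia_i(x)a_i(y)+\ip{f_x}{U_Y^{n-2}f_y}+o(1).
\end{equation}
Outside a set of measure $o(1)$ we have $\alpha=o(1)$; call these vertices \emph{typical}. By \eqref{eq-model} and \eqref{eq-M}, $\phi$ is constant up to $o(1)$ on the typical vertices of $X_i$. By \eqref{eq-V}, this constant is $1-\theta^4+o(1)$.

Suppose that $Y\ne\varnothing$, and let $B=J-U_Y$ on $Y$. Then $B1=\theta+o(1)$ on typical vertices. Every $\zeta:Y\to[0,1]$ with $\int\zeta=1+o(1)$ therefore satisfies, up to $o(1)$ in $L^2$,
\begin{equation}\label{eq-B}
U_Y\zeta=\omega+B(1-\zeta),\qquad U_Y^3\zeta=K_0+B^3(1-\zeta).
\end{equation}
The first identity gives $K(x,y)\ge\omega^2(1+\theta)+2\omega\theta^2-o(1)=K_0-o(1)$ for typical $x,y\in Y$. For any $x\in V$, put $a=\int f_x$ and apply the second identity to some $\zeta\ge f_x$. Together with the pointwise bound $U_Y^3\le1+o(1)$, this gives
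\begin{equation}\label{eq-a}
\ip{f_x}{U_Y^3f_x}\le\min\{a^2,\ aK_0+\theta^4\}+o(1).
\end{equation}

Let $\psi=\phi-K_0$ on $Y$. On typical vertices, \eqref{eq-V} and \eqref{eq-a} give $U_Y\psi\le o(1)$. Also \eqref{eq-E2}, integrated against $B$, gives
\[
\theta\psi+\int_Y\psi-U_Y\psi=\theta\psi+B\psi\ge-o(1).
\]
Integrating these two inequalities over $Y$, we get $\int_Y\psi=o(1)$. The first one then gives $\|U_Y\psi\|_1=o(1)$, and the second one gives $\|\psi\|_1=o(1)$.

For an arbitrary vertex $x$, and whether or not $Y$ is empty, \eqref{eq-V} now reads
\begin{equation}\label{eq-any}
\sum_ia_i^2+\ip{f_x}{U_Y^3f_x}=1-a+a(K_0+\theta^4)+o(1),\qquad\text{where }\sum_ia_i=1-a+o(1).
\end{equation}
If $Y\ne\varnothing$, the two bounds in \eqref{eq-a} yield $a(1+\theta^4-2a)\le o(1)$ and $(1-a)(a-\theta^4)\le o(1)$. So in all cases $a=o(1)$ or $a=1-o(1)$. If $a=o(1)$, then \eqref{eq-any} gives $\max_ia_i=1-o(1)$. Move each atypical vertex to the part that contains almost all of its $U$-degree. Now all vertices are typical, and the estimates above remain valid. Finally, each $x\in Y$ has $B$-degree $\theta+o(1)$. So $B(x,y)>0$ for some $y$ with $\psi(y)=o(1)$, and \eqref{eq-E2} gives $\phi(x)\ge K_0-o(1)$.
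\end{proof}

\begin{claim}\label{cl-join}
There is a partition of $V$ into $k$ parts with $W=1$ between different parts. If $\theta_*=1$, then $W$ vanishes inside $k-1$ of them and is bipartite on the last one.
\end{claim}

\begin{proof}[Proof of claim]
If $\theta_*<1$, then $\phi$ is bounded below by a positive constant, whereas $K=o(1)$ between different parts. So \eqref{eq-E1} proves the claim.

Let $\theta_*=1$. Then $\|\phi\|_\infty=o(1)$, and $K=1-o(1)$ inside each of $X_1,\dots,X_{k+1}$. By \eqref{eq-E2}, $U=1$ inside each $X_i$. Put $\eta_i=1-|X_i|$. Then $\sum_i\eta_i=\omega$, and $\alpha=\eta_i+r$ on $X_i$. Thus $\eta_i\ge-\rho$ and $\sum_i|\eta_i|\le\omega+O(\varepsilon)$. For $x,y\in X_i$, the rows $U_x$ and $U_y$ agree on $X_i$, so \eqref{eq-M} gives
\begin{equation}\label{eq-osc}
|\phi(x)-\phi(y)|\le(2+o(1))|\eta_i|+O(\varepsilon).
\end{equation}
A closed walk that leaves $X_i$ crosses between parts at least twice. Hence $U^5(x,x)=(1-\eta_i)^4+O((\omega+\varepsilon)^2)$ on $X_i$. By \eqref{eq-V}, the mean of $\phi$ on $X_i$ is
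\[
\bar\phi_i=4(\omega-\eta_i)+o(\omega)+O(\varepsilon).
\]
So $\|\phi\|_\infty=O(\omega+\varepsilon)$, and Claim \ref{cl-opt} yields $\varepsilon=o(\omega)$.

Let $x\in X_i$ and $y\in X_j$, where $i\ne j$. The $4$-edge walks from $x$ to $y$ that cross more than once have total weight $O(\omega^2)$. Those that cross only once, at a specified one of the first two edges, have weight at most $\eta_i+o(\omega)$. For each of the last two edges, the bound is $\eta_j+o(\omega)$. Therefore
\begin{equation}\label{eq-cross}
K(x,y)\le2(\eta_i+\eta_j)+o(\omega).
\end{equation}
Multiply \eqref{eq-E1} by $U(x,y)$ and integrate over the pairs in different parts. Using \eqref{eq-cross}, we get $4\sum_i\eta_i^2\ge\sum_i\eta_i\bar\phi_i-o(\omega^2)$. That is, $\sum_i\eta_i^2\ge\omega^2/2-o(\omega^2)$. On the other hand, every edge that leaves $X_i$ enters another part, so $\eta_i\le\omega/2+o(\omega)$. It follows that two of the $\eta_i$, say $\eta_1$ and $\eta_2$, equal $\omega/2+o(\omega)$, and that all the others are $o(\omega)$.

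By \eqref{eq-osc}, we have $\phi\ge\omega-o(\omega)$ everywhere, and $\phi=4\omega+o(\omega)$ outside $X_1\cup X_2$. Consider $x,y$ in different parts with $x\notin X_1\cup X_2$. Then $2K(x,y)\le2\omega+o(\omega)$ and $\phi(x)+\phi(y)\ge5\omega-o(\omega)$. So $U(x,y)=0$ by \eqref{eq-E1}. Merging $X_1$ and $X_2$ proves the claim.
\end{proof}

Let the $k$ parts $V_i$ in Claim \ref{cl-join} have measures $y_i$ and average inner $W$-degrees $z_i$. Their average $U$-degrees are $s_i=y_i-z_i=1+O(\rho)$. If $\theta_*<1$, then $\sum_iz_i=\theta+o(1)<\min_is_i$. So in all cases $z_i\le y_i/2$. By Lemma \ref{lem-part}, each part is regular and has $C_5$-density zero. Consequently,
\[
\tr W^5=\tr M^5-\sum_iz_i^5,
\]
where $M=J-\operatorname{diag}(s_1,\dots,s_k)$ acts on the functions that are constant on each part.

\begin{claim}
At most one $z_i$ is positive.
\end{claim}

\begin{proof}[Proof of claim]
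Suppose that $z_1,z_2>0$ and $s_1\ge s_2$. Then $\theta_*<1$. Write
\[
s_1=\bar s+a\sqrt{y_2/y_1},\qquad s_2=\bar s-a\sqrt{y_1/y_2},\qquad\text{where }0\le a=o(1).
\]
Decrease $y_1$, keeping $y_1+y_2$, $\bar s$ and $a$ fixed. This preserves $y_1s_1+y_2s_2$, and hence the edge density. During this change $z_1$ decreases, $z_2$ increases, and $s_1+s_2$ does not decrease. Stop when $z_1=0$.

Take an orthonormal basis of the span of $1_{V_1},1_{V_2}$ whose first vector is proportional to $1_{V_1\cup V_2}$. In this basis $\operatorname{diag}(s_1,s_2)$ has the matrix $\big(\begin{smallmatrix}\bar s&a\\a&s_1+s_2-\bar s\end{smallmatrix}\big)$. So only one diagonal entry of $M$ changes, and it decreases at the same rate as $z_1+z_2$. The largest eigenvalue of $M$ is at least $\Lambda$, and the others are at most $-\min_is_i$. Thus every diagonal entry of $M^4$ exceeds $(z_1+z_2)^4$, and $\tr M^5-(z_1+z_2)^5$ does not increase. Initially $(z_1+z_2)^5>z_1^5+z_2^5$. Realizing the final parameters by regular bipartite parts therefore strictly decreases $\tr W^5$, a contradiction.
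\end{proof}

Thus $W$ vanishes inside $k-1$ of the parts. The union of two such parts induces a complete bipartite kernel, which is regular by Lemma \ref{lem-part}. So these $k-1$ parts have the same measure, and $W\in\mathcal B_p$. This contradiction completes the proof of Theorem \ref{thm-main}. \qed

\section{Applications}\label{sec-app}

We first state Theorem \ref{thm-main} for finite graphs.

\begin{cor}
Fix $p\in[p_0,1)$. The minimum number of five-cycles in an $n$-vertex graph with $(p+o(1))n^2/2$ edges is $(f(p)+o(1))n^5/10$. Every such graph that attains this asymptotic count is within cut distance $o(1)$ of a member of $\mathcal B_p$ with $C_5$-density $f(p)$.
\end{cor}

\begin{proof}
The number of five-cycles in $G$ is $t(C_5,G)n^5/10+O(n^4)$. Sampling from an optimal member of $\mathcal B_p$ gives the upper bound. The other assertions follow by applying Theorem \ref{thm-main} to subsequential graphon limits.
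\end{proof}

Theorem \ref{first-key} also gives a five-cycle analogue of Chase's theorem for regular graphs.

\begin{cor}
Let $G$ be a $D$-regular graph on $n=k(D+1)+b$ vertices, where $0\le b\le D$. Then
\[
\sum_{i=1}^n(1+\lambda_i(G))^5\le k(D+1)^5+b^5 .
\]
In particular, $G$ has at most $\frac1{10}\big(k(D+1)^5+b^5\big)$ five-cycles.
\end{cor}

\begin{proof}
Add a loop at every vertex and give each vertex measure $1/(D+1)$. The resulting kernel is stochastic, with $\theta=b/(D+1)$, so Theorem \ref{first-key} applies.
\end{proof}

The complements of the graphs described after Theorem \ref{thm-regular} show that this bound is asymptotically sharp when $D=\Theta(n)$.

\end{document}
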